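\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\rrad{\mathfrak{r}}
\newcommand\rad{\mathfrak{rad}}
\newcommand\la{\lambda}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\B{\mathbb{B}}
\newcommand\Q{\mathbb{Q}}
\newcommand\K{\mathsf{K}}
\newcommand\bmu{\overline{\mu}}
\newcommand\const{\mathrm{const}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Infinite Hua--Pickrell measures for all $\beta$]{The Ergodic Decomposition of Infinite Hua--Pickrell Measures for All Classical Series and All $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the ergodic decomposition of the Hua--Pickrell measures, finite or infinite, for all ten classical series of matrix spaces and all values of the parameters, complex values included. The same result is proved for the corresponding $\beta$-ensembles, for every $\beta>0$. The Gaussian parameter vanishes, and the asymptotic trace is a principal value sum. The decomposing measure is obtained from the $\beta$-Bessel or the $\beta$-Hua--Pickrell process by adding finitely many particles with an explicit density. Up to a multiplicative functional, it is determinantal for $\beta=2$ and Pfaffian for $\beta=1,4$.
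\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Outline of the results}
Borodin and Olshanski \cite{BO} asked for the ergodic decomposition of infinite Hua--Pickrell measures. Bufetov \cite[Theorem I.1.11]{Buf} found it for complex square matrices. Qiu \cite{Qiu} found it for complex Hermitian matrices and real values of the parameter, leaving complex values aside. Both proofs depend on determinantal structure.

We solve the problem for all classical series and all values of the parameters. The argument uses only radial parts and works at any inverse temperature $\beta=2\theta>0$.

\subsection{Hua--Pickrell measures and their radial parts}
Fix $\theta>0$ and $a\in\R$. Two types are treated in parallel.

\smallskip
\emph{Type A.} Here $d=2$, $I=\R$, $b\in\R$, and
$$w_n(\la)=(1+\la^2)^{-\theta(n-1)-(a+1)/2}e^{b\arctan\la}.$$

\emph{Type B.} Here $d=1$, $I=[0,+\infty)$, $b>0$, and
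$$w_n(\la)=\la^{b-1}(1+\la)^{-2\theta(n-1)-a-b}.$$

Write $\Delta(\la)=\prod_{i<j}|\la_i-\la_j|$. On $W_n=\{\la\in I^n:\la_1\ge\dots\ge\la_n\}$ consider the measure
\begin{equation}\label{Mn}
M_n^{(a)}=\const_n\,\Delta(\la)^{2\theta}\prod_{j=1}^n w_n(\la_j)\,d\la_j .
\end{equation}
It is finite if and only if $a>0$.

The ten classical series of matrix spaces $V_n$, with their compact groups $\mathcal G_n$, are listed below. In the first two lines $\mathbb F=\R,\mathbb C,\mathbb H$ gives $\theta=\frac12,1,2$ respectively, and $l\ge0$ is a fixed integer.

\begin{center}\small
\begin{tabular}{llccc}
$V_n$ & $\mathcal G_n$ & type & $\theta$ & $b$\\ \hline
Hermitian $n\times n$ over $\mathbb F$ & $U(n,\mathbb F)$ & A & $\frac12,1,2$ & any\\
$n\times(n+l)$ over $\mathbb F$ & $U(n,\mathbb F)\times U(n+l,\mathbb F)$ & B & $\frac12,1,2$ & $\theta(l+1)$\\
real skew-symmetric $2n\times2n$ & $O(2n)$ & B & $1$ & $1/2$\\
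quaternion skew-Hermitian $n\times n$ & $Sp(n)$ & B & $1$ & $3/2$\\
complex symmetric $n\times n$ & $U(n)$ & B & $1/2$ & $1$\\
complex skew-symmetric $2n\times2n$ & $U(2n)$ & B & $2$ & $1$
\end{tabular}
\end{center}

The radial part $\rad_n z\in W_n$ consists of the eigenvalues of $z$ in type A and of $zz^*$ in type B. For skew-symmetric matrices each double eigenvalue is taken once. The \emph{Hua--Pickrell measure} $\mu_n^{(a)}$ is the $\mathcal G_n$-invariant measure on $V_n$ with radial part \eqref{Mn}. For complex square matrices it is proportional to $\det(1+zz^*)^{-2n-s}dz$, where $a=s+1$. For complex Hermitian matrices it is proportional to $\det((1+iz)^{-s-n})\det((1-iz)^{-\bar s-n})dz$, where $a=1+2\Re s$, $b=2\Im s$.

For general $\theta$, passing to the corner of a matrix is replaced by a Markov kernel $\Lambda^{n+1}_n$ from $W_{n+1}$ to $W_n$. Given real nodes $t_0,\dots,t_n$ and shapes $s_0,\dots,s_n>0$, the \emph{Dixon--Anderson law} is the law of the $n$ roots of $\sum_j g_j\prod_{k\ne j}(t-t_k)$, where the $g_j$ are independent gamma variables of shapes $s_j$. For $\la\in W_{n+1}$, let $\alpha$ have this law with nodes $\la$ and all shapes equal to $\theta$. In type A, $\Lambda^{n+1}_n(\la,\cdot)$ is the law of $\alpha$. In type B it is the result of one more Dixon--Anderson step, with nodes $\alpha_1,\dots,\alpha_n,0$ and shapes $\theta,\dots,\theta,b$. We write $\Lambda^n_m=\Lambda^n_{n-1}\cdots\Lambda^{m+1}_m$.

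A measure on the space $\prod_{n\ge1}W_n$ of paths $(\la^{(n)})$ is \emph{central} if, for all large $n$, its projection to $W_n$ is a Radon measure and, given $\la^{(n)}$, the sequence $\la^{(n-1)},\dots,\la^{(1)}$ is the Markov chain with these kernels. Lemma \ref{up} shows that, for suitable constants in \eqref{Mn}, there is a central measure $M^{(a)}$ with projections $M^{(a)}_n$ for all large $n$.

\subsection{The Pickrell set}
We identify the Pickrell set $\Omega$ with the set of entire functions
\begin{align*}
E_\omega(z)&=e^{-\gamma_1z-\tilde\gamma z^2/2}\prod_j(1-zx_j)e^{zx_j}&&\text{(type A)},\\
E_\omega(z)&=e^{-\tilde\gamma z}\prod_j(1-zx_j)&&\text{(type B)}.
\end{align*}
Here $x_j\in I\setminus\{0\}$, $\sum x_j^d<\infty$, $\gamma_1\in\R$, and $\tilde\gamma\ge0$ is the \emph{Gaussian parameter}. Define $p_k(\omega)$ by $\log E_\omega(z)=-\sum_k p_k(\omega)z^k/k$. Thus $p_d=\tilde\gamma+\sum x_j^d$, and $p_1=\gamma_1$ in type A. Reading the $p_k$ as power sums, we can evaluate every symmetric function on $\Omega$. Set
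$$S=p_1^2+p_2\quad\text{(type A)},\qquad S=p_1\quad\text{(type B)}.$$

We give $\Omega$ the topology of locally uniform convergence, which is the same as convergence of all $p_k$. By the Laguerre--P\'olya theorem, polynomials are dense in $\Omega$ and the sets $\{S\le R\}$ are compact; see e.g.\ \cite{Ass}.

For $\la\in W_n$, let $\rrad^{(n)}(\la)\in\Omega$ be the polynomial $\prod_j(1-z\la_j/n^{2/d})$. Note that $S(\rrad^{(n)}\la)=S(\la)/n^2$. For a path, set $\rrad^{(\infty)}=\lim\rrad^{(n)}(\la^{(n)})$ whenever the limit exists.

\begin{proposition}\label{boundary}
The extreme central probability measures form a Borel family $\eta_\omega$, $\omega\in\Omega$, and $\rrad^{(\infty)}=\omega$ holds $\eta_\omega$-almost surely.
\end{proposition}

Let $Y(\omega)=\{1/x_j\}$ be the configuration of zeros of $E_\omega$. Let $\Omega^0$ be the set of $\omega$ such that
$$\tilde\gamma=0,\qquad p_1=\lim_{t\to\infty}\sum_{|x_j|>1/t}x_j .$$
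A point of $\Omega^0$ is determined by $Y=Y(\omega)$, since $E_\omega$ then equals
$$E_Y(z)=\lim_{t\to\infty}\prod_{y\in Y,\ |y|<t}(1-z/y).$$

\subsection{The infinite $\beta$-Bessel and $\beta$-Hua--Pickrell processes}
We define a measure $\B^{(a)}$ on configurations in $I\setminus\{0\}$. First let $a>0$. In type B, $\B^{(a)}$ is the law of the spectrum of the stochastic Bessel operator of Ram\'{\i}rez and Rider \cite{RR},
$$-e^{(s+1)u+\sqrt{2/\theta}\,B(u)}\frac{d}{du}\,e^{-su-\sqrt{2/\theta}\,B(u)}\frac{d}{du},\qquad s=\frac a\theta-1,$$
with the Dirichlet condition at $0$ and the Neumann condition at $\infty$. Here $B$ is a Brownian motion. In type A, $\B^{(a)}$ is the law of $\frac12\mathrm{HP}_{2\theta,\delta}$, where $\delta=(a-1-ib)/2$ and $\mathrm{HP}_{\beta,\delta}$ is the spectrum of the Hua--Pickrell Dirac operator; see Li and Valk\'o \cite{LV}.

Now let $a\le0$, and take an integer $k$ with $a+2k\theta>0$. Put
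$$\mathsf w(y)=|y|^{a-1}e^{\frac{\pi b}{2}\sgn y}\quad\text{(type A)},\qquad \mathsf w(y)=y^{a-1}\quad\text{(type B)}.$$
We define $\B^{(a)}$ as the image, under $(y_1,\dots,y_k,Y)\mapsto\{y_1,\dots,y_k\}\cup Y$, of the measure
\begin{equation}\label{Bdef}
\mathbf 1_{\{|y_1|<\dots<|y_k|<\min|Y|\}}\,\Delta(y)^{2\theta}\prod_{i=1}^k\Bigl(\mathsf w(y_i)|E_Y(y_i)|^{2\theta}dy_i\Bigr)\,d\B^{(a+2k\theta)}(Y).
\end{equation}
The proof will show that $E_Y$ exists almost surely and that a change of $k$ only multiplies $\B^{(a)}$ by a constant.

\subsection{Formulation of the main results}

\begin{theorem}\label{main}
In either type, the following holds for every $\theta>0$, every $a\in\R$ and every admissible $b$.
\begin{enumerate}
\item The limit $\rrad^{(\infty)}$ exists $M^{(a)}$-almost everywhere, $\bmu^{(a)}=\rrad^{(\infty)}_*M^{(a)}$ is a Radon measure on $\Omega$, and
$$M^{(a)}=\int_\Omega\eta_\omega\,d\bmu^{(a)}(\omega).$$
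\item We have $\bmu^{(a)}(\Omega\setminus\Omega^0)=0$.
\item The map $\omega\mapsto Y(\omega)$ identifies $\bmu^{(a)}$ with a constant multiple of $\B^{(a)}$.
\item For every $\tau>0$ the measure $\prod_{y\in Y}e^{-\tau y^{-d}}\,d\B^{(a)}(Y)$ is finite. After normalization it is determinantal if $\theta=1$ and Pfaffian if $\theta=\frac12$ or $2$. The kernels are given in Proposition \ref{kernels}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{matrices}
In each of the ten series, the measures $\mu_n^{(a)}$ with $n$ large define an invariant measure $\mu^{(a)}$ on the space $\varprojlim V_n$ of infinite matrices. The ergodic invariant probability measures are indexed by $\Omega$, and $\mu^{(a)}$ is their mixture with respect to the measure $\bmu^{(a)}$ described in Theorem \ref{main}.
\end{theorem}

\begin{proposition}\label{singular}
Fix the type and $\theta$. The measures $\B^{(a)}$ are mutually singular for distinct $a$ in type B, and for distinct pairs $(a,b)$ in type A.
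\end{proposition}

{\bf Remark.} The decomposing measure is unique. Hence, in the cases treated in \cite{Buf,Qiu}, formula \eqref{Bdef} with $y=1/x$ describes the infinite determinantal measures constructed there.

\subsection{Historical remarks}
The measures go back to Hua, Pickrell \cite{P1} and Neretin \cite{Ner1,Ner2}. In the matrix cases the ergodic measures were classified by Pickrell \cite{P2}; see also Olshanski and Vershik \cite{OV}. In type A, Proposition \ref{boundary} is due to Assiotis and Najnudel \cite{AN1}. The underlying asymptotics of Bessel functions, in both types, is in Brennecken and R\"osler \cite{BR}. We include a short proof by the same method and claim no novelty for it. Finiteness of the ergodic components for complex matrices is due to Bufetov \cite{Buf2}.

Much is known about finite measures, that is, about $a>0$. The limiting point processes were identified in \cite{BO,HM,LV}, and we use these results. Limits of characteristic polynomials were obtained in \cite{LV,Ass}. In type A, the principal value formula was proved by Qiu \cite{Qiu} for $\beta=2$ and real $\delta$, by Valk\'o and Vir\'ag \cite{VV} for $\delta=0$, and by Assiotis and Najnudel \cite{AN2} for real $\delta>0$. For infinite measures we know of no decomposition beyond those of \cite{Buf,Qiu}.

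Two further ideas are borrowed. Testing a loop equation against the conjugate of its leading term comes from Bourgade, Mody and Pain \cite{BMP}; see also \cite{BSZ}. Removing a particle shifts the parameter: for $\beta=2$ this is Bufetov's Palm hierarchy \cite{Buf3}, and for the $\mathrm{Sine}_\beta$ process it underlies the correlation formulae of \cite{AN2}.

\subsection{Organization of the paper}
Section 2 proves Proposition \ref{boundary}. Section 3 computes the transition from level $n$ to level $n+1$ and deduces that no mass is lost in the scaling limit. Section 4 contains the main estimate, which replaces the kernel asymptotics of \cite{Buf,Qiu} and controls both $\tilde\gamma$ and $\gamma_1$. Section 5 identifies the limit and completes the proof of Theorem \ref{main}. Section 6 returns to matrices and proves singularity.

Constants $C$ never depend on $n$. The superscript $(a)$ is omitted when no confusion can arise.

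\section{Extreme central measures and proof of Proposition \ref{boundary}}

\subsection{Jack moments}
Let $P_\kappa$ be the Jack symmetric functions with parameter $\theta$. They are orthogonal for the scalar product $\langle p_\rho,p_{\rho'}\rangle=\delta_{\rho\rho'}z_\rho\theta^{-\ell(\rho)}$. Put $[u]_\kappa=\prod_{(i,j)\in\kappa}(u+j-1-\theta(i-1))$ and
$$c_\kappa(n)=[n\theta]_\kappa\quad\text{(type A)},\qquad c_\kappa(n)=[n\theta]_\kappa[(n-1)\theta+b]_\kappa\quad\text{(type B)}.$$
Thus $c_\kappa(n)\sim(\theta n)^{2|\kappa|/d}$. For $\ell(\kappa)\le m\le n$ we have
\begin{equation}\label{jack}
\int P_\kappa\,d\Lambda^n_m(\la,\cdot)=\frac{c_\kappa(m)}{c_\kappa(n)}P_\kappa(\la).
\end{equation}
In type A this is the integral formula of Okounkov and Olshanski \cite[\S6]{OO}.

In type B (cf.\ \cite{KS}) we must check that the second step multiplies $P_\kappa$ by $[(n-1)\theta+b]_\kappa/[n\theta+b]_\kappa$. If $b/\theta$ is an integer, this is the type A formula with $b/\theta$ nodes placed at $0$. The moments of the Dirichlet distribution are rational in its shapes, so the identity holds for all $b>0$.

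\begin{lemma}\label{limit}
For $\omega\in\Omega$ there is a unique probability measure $\Lambda^\infty_m(\omega,\cdot)$ on $W_m$ such that
\begin{equation}\label{jackinf}
\int P_\kappa\,d\Lambda^\infty_m(\omega,\cdot)=c_\kappa(m)\theta^{-2|\kappa|/d}P_\kappa(\omega)\quad\text{for all }\kappa.
\end{equation}
It depends continuously on $\omega$. If $\rrad^{(n)}(\la^{(n)})\to\omega$ along a subsequence, then $\Lambda^n_m(\la^{(n)},\cdot)\to\Lambda^\infty_m(\omega,\cdot)$ weakly along that subsequence.
\end{lemma}

\begin{proof}
Every $\omega$ is a limit of points $\rrad^{(n)}(\la^{(n)})$, and then the moments \eqref{jack} converge to \eqref{jackinf}. It therefore suffices to show that the moment problem \eqref{jackinf} is determinate.

On symmetric functions of degree $k$, the operator $\mathcal DP_\kappa=c_\kappa(m)\theta^{-2k/d}P_\kappa$ has norm at most $(Ck)^{2k/d}$. We have $|p_j(\omega)|\le C^j$ and $\sum_{|\rho|=k}\theta^{\ell(\rho)}/z_\rho=(\theta)_k/k!$. The Cauchy--Schwarz inequality therefore gives $|f(\omega)|\le C^k\|f\|$ for $f$ of degree $k$. Consequently
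$$\Bigl|\int p_k\,d\Lambda^\infty_m(\omega,\cdot)\Bigr|=|(\mathcal Dp_k)(\omega)|\le(Ck)^{2k/d}.$$
So $\exp(\varepsilon\max_j|\la_j|^{d/2})$ is integrable for some $\varepsilon>0$. The symmetrized law of $(\la_j)$ in type A, or of $(\pm\sqrt{\la_j})$ in type B, is thus determined by its moments.
\end{proof}

\subsection{Proof of Proposition \ref{boundary}}
By \eqref{jack} and \eqref{jackinf}, the measures $\Lambda^\infty_m(\omega,\cdot)$ are the projections of a central probability measure $\eta_\omega$. Distinct points $\omega$ give distinct measures.

Take any central probability measure. By the reverse martingale theorem, almost surely $\Lambda^n_m(\la^{(n)},\cdot)$ converges weakly for each $m$ as $n\to\infty$. Let $\xi$ have the law $\Lambda^n_1(\la^{(n)},\cdot)$, and put $S_n=S(\rrad^{(n)}\la^{(n)})$. Since $P_{(2)}=(\theta p_1^2+p_2)/(\theta+1)$, formula \eqref{jack} gives
$$\E\xi^d\ge S_n/C,\qquad \E\xi^{2d}\le CS_n^2.$$
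By the Paley--Zygmund inequality, tightness of these laws forces $S_n$ to be bounded. By Lemma \ref{limit}, all limit points of $\rrad^{(n)}(\la^{(n)})$ have the same $\eta_\omega$, so they coincide. Hence $\rrad^{(\infty)}$ exists almost surely, and our measure is the mixture of the $\eta_\omega$ with respect to the law of $\rrad^{(\infty)}$.

Finally, \eqref{jackinf} shows that $\int f(\rrad^{(n)}\la^{(n)})\,d\eta_\omega\to f(\omega)$ for every symmetric function $f$. Taking $f=(p_k-p_k(\omega))^2$, we obtain $\rrad^{(\infty)}=\omega$ almost surely for $\eta_\omega$. The mixing measure is therefore unique, and the $\eta_\omega$ are exactly the extreme points. \qed

\section{Convergence of rescaled radial parts on the Pickrell set}

\subsection{The transition from level $n$ to level $n+1$}
The next lemma is a radial form of the computation of Hua and Neretin. Fix $n_0\ge2$ with $\theta(n_0-1)+a>2$.

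\begin{lemma}\label{up}
The constants in \eqref{Mn} can be chosen so that $M_{n+1}\Lambda^{n+1}_n=M_n$ for $n\ge n_0$. For the resulting central measure $M$ and $n\ge m\ge n_0$ we have
\begin{equation}\label{growth}
\E\bigl[S(\la^{(n)})\mid\la^{(m)}\bigr]\le Cn^2\bigl(1+S(\la^{(m)})\bigr).
\end{equation}
\end{lemma}

\begin{proof}
On sequences $\nu$ interlacing with the nodes, the Dixon--Anderson law has the density \cite[\S4.2]{For}
$$\frac{\Gamma(\sum s_j)}{\prod\Gamma(s_j)}\,\Delta(\nu)\prod_{i,j}|\nu_i-t_j|^{s_j-1}\prod_{j<k}|t_j-t_k|^{1-s_j-s_k}.$$
We shall factorize the measure $M_{n+1}(d\la)\Lambda^{n+1}_n(\la,d\nu)$. Recall that the density proportional to $\prod u_i^{s_i-1}(1+\sum u_i)^{-s-\sum s_i}$ is that of $u_i=g_i/g$, where $g_i,g$ are independent gamma variables of shapes $s_i,s$.

\emph{Type A.} Define $\xi_0\in\R$ and $\xi_1,\dots,\xi_n>0$ by
\begin{equation}\label{fracA}
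\frac{\prod_j(t-\la_j)}{\prod_i(t-\nu_i)}=t-\xi_0-\sum_{i=1}^n\frac{\xi_i}{t-\nu_i}.
\end{equation}
This parametrizes the $\la$ that strictly interlace with $\nu$. We have $\prod_{i\ge1}\xi_i=\prod|\nu_i-\la_j|/\Delta(\nu)^2$ and $d\xi=\Delta(\la)d\la/\Delta(\nu)$. Our measure is thus proportional to
$$\Delta(\nu)^{2\theta}\prod_jw_{n+1}(\la_j)\prod_{i\ge1}\xi_i^{\theta-1}\,d\xi\,d\nu.$$
Put $\xi_i=(1+\nu_i^2)u_i$, $U=\sum u_i$ and $\xi_0=\sum u_i\nu_i+(1+U)T$. At $t=\sqrt{-1}$, the right side of \eqref{fracA} equals $(1+U)(\sqrt{-1}-T)$. Hence
$$\prod(1+\la_j^2)=(1+U)^2(1+T^2)\prod(1+\nu_i^2),$$
and, by interlacing, $\sum\arctan\la_j=\arctan T+\sum\arctan\nu_i$. The measure becomes proportional to
$$M_n(d\nu)\cdot\prod u_i^{\theta-1}(1+U)^{-2\theta n-a}du\cdot w_{n+1}(T)\,dT.$$
This proves consistency. It also shows that $\nu$, $u$, $T$ are independent and that $u_i=g_i/g$ with shapes $\theta$ and $\theta n+a$.

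In particular, $\E u_i=1/n+O(n^{-2})$ and $\E(\sum u_i\nu_i)^2\le CS(\nu)/n^2$. Integration by parts gives $\E T=b/(2\theta n+a-1)$ and $\E T^2=O(1/n)$. Expanding \eqref{fracA} at infinity, we get
$$S(\la)=S(\nu)+2p_1(\nu)\xi_0+2\xi_0^2+2\sum u_i(1+\nu_i^2).$$
Since $|p_1|/n\le1+p_1^2/n^2$, it follows that
\begin{equation}\label{onestep}
\E[S(\la)\mid\nu]\le(1+2/n+C/n^2)S(\nu)+C.
\end{equation}

\emph{Type B.} Let $\alpha$ be the intermediate sequence, $\alpha_0=0$ and $\sigma=2\theta n+a+b$. Define positive $\xi_i,\xi'_i$ by
$$\frac{\prod_j(t-\la_j)}{\prod_{i=0}^n(t-\alpha_i)}=1-\sum_{i=0}^n\frac{\xi_i}{t-\alpha_i},\qquad
\prod_{i=1}^n\frac{t-\alpha_i}{t-\nu_i}=1-\sum_{i=1}^n\frac{\xi'_i}{t-\nu_i}.$$
With $\Pi=\alpha_1\cdots\alpha_n$, we have
$$\xi_0=\frac{\prod\la_j}{\Pi},\qquad \prod_{i\ge1}\xi_i=\frac{\prod_{i\ge1,j}|\alpha_i-\la_j|}{\Pi\,\Delta(\alpha)^2},\qquad d\xi=\frac{\Delta(\la)\,d\la}{\Pi\,\Delta(\alpha)}.$$
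Put $\xi_i=(1+\alpha_i)u_i$ and $U=\sum_{i\ge0}u_i$. Setting $t=-1$ gives $\prod(1+\la_j)=(1+U)\prod(1+\alpha_i)$. The joint measure of $(\la,\alpha)$ is therefore proportional to
\begin{equation}\label{interm}
\Delta(\alpha)^{2\theta}\prod_{i\ge1}\alpha_i^{b+\theta-1}(1+\alpha_i)^{\theta-\sigma}d\alpha\cdot u_0^{b-1}\prod_{i\ge1}u_i^{\theta-1}(1+U)^{-\sigma}du .
\end{equation}

In the second step, the powers of $\alpha_i$ in \eqref{interm} cancel against the Dixon--Anderson density. We have $\prod\xi_i'=\prod|\nu_i-\alpha_j|/\Delta(\nu)^2$ and $d\xi'=\Delta(\alpha)d\alpha/\Delta(\nu)$. With $\xi'_i=(1+\nu_i)u_i'$ and $U'=\sum u'_i$, the joint measure of $(\alpha,\nu)$ is proportional to
$$M_n(d\nu)\cdot\prod(u_i')^{\theta-1}(1+U')^{\theta-\sigma}du'.$$
This proves consistency and the independence of $\nu,u,u'$. The denominators $g$ for $u$ and $u'$ have shapes $\theta n+a$ and $\theta(n-1)+a+b$. Since $p_1(\la)=p_1(\alpha)+\sum\xi_i$ and $p_1(\alpha)=p_1(\nu)+\sum\xi'_i$, we again obtain \eqref{onestep}.

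In both types, $M$ is constructed from $M_{n_0}$ by using these transition probabilities upwards and the kernels $\Lambda$ downwards. Iterating \eqref{onestep} gives \eqref{growth}.
\end{proof}

\subsection{Proof of the first claim of Theorem \ref{main}}
Write $\bmu_n=\rrad^{(n)}_*M_n$.

\begin{proposition}\label{vague}
The first claim of Theorem \ref{main} holds, and $\bmu_n\to\bmu$ vaguely on $\Omega$. There is $N>0$ such that
\begin{equation}\label{poly}
\sup_{n\ge n_0}\int(1+S)^{-N}d\bmu_n<\infty.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{jack}, $\int S\,d\Lambda^n_{n_0}(\la,\cdot)\le CS(\rrad^{(n)}\la)$. Markov's inequality and consistency give
$$\bmu_n\{S\le R\}\le2M_{n_0}\{S\le2CR\}.$$
The right side grows at most polynomially in $R$, which proves \eqref{poly}. In particular, the sequence $\bmu_n$ is vaguely precompact. Let $\bmu'$ be a limit point.

Take $m\ge n_0$ and a continuous, compactly supported $\varphi\ge0$ on $W_m$. By consistency and \eqref{growth},
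$$\int\Lambda^n_m\varphi\,dM_n=\int\varphi\,dM_m,\qquad \int S(\rrad^{(n)}\la)\,\Lambda^n_m\varphi(\la)\,dM_n\le C_\varphi.$$
So the region $S(\rrad^{(n)}\la)>R$ contributes at most $C_\varphi/R$ to the first integral. On the complementary region, $\Lambda^n_m\varphi-(\Lambda^\infty_m\varphi)\circ\rrad^{(n)}\to0$ uniformly, by Lemma \ref{limit}. Insert a continuous cut-off in $S$, let $n\to\infty$ along the subsequence, and then let $R\to\infty$. We obtain
$$\int\varphi\,dM_m=\int\Lambda^\infty_m\varphi\,d\bmu'.$$
Thus $M=\int\eta_\omega\,d\bmu'$. By Proposition \ref{boundary}, $\rrad^{(\infty)}$ exists $M$-almost everywhere and $\bmu'=\rrad^{(\infty)}_*M$. In particular, the limit point is unique.
\end{proof}

\section{Vanishing of the Gaussian parameter and the principal value formula}

\subsection{An estimate uniform in $n$}
For non-real $z$ put
$$G_\omega(z)=-E'_\omega(z)/E_\omega(z),\qquad H_\omega(z)=zG_\omega(z).$$
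Both are continuous in $\omega$. If $E_\omega=\prod_{j\le n}(1-zx_j)$, then $H=\sum h_j$, where $h_j=zx_j/(1-zx_j)$.

\begin{lemma}\label{loop}
Let $L\ge0$, $t\ge1$, $z=it$ and $n\ge\max(n_0,2t^2)$. With $H=H_\omega(z)$, put
$$P=(1+z^d/n^2)H^2+z^d,\qquad \mathcal W=(1+p_d)^{-N}\exp\bigl(L\sqrt{1+|H|^2}\bigr).$$
Then, with $C$ independent of $n$ and $t$,
$$\int|P|^2\,\mathcal W\,d\bmu_n\le Ct^d\int\mathcal W\,d\bmu_n<\infty.$$
\end{lemma}

\begin{proof}
We regard $\bmu_n$ as a measure with symmetric density $\varrho$ in the variables $x_j=\la_j/n^{2/d}$. Write $r=t^{d/2}$ and $\epsilon=z^d/n^2$, so that $n|\epsilon|\le1/2$. Since $z$ is purely imaginary,
\begin{equation}\label{hj}
|h_j|\le1,\qquad |1-zx_j|\ge1,\qquad \sum|h_j|^2=-\Re H\le|H|.
\end{equation}
For fixed $n$ we have $|H|\le n$ and $S\le(n+1)p_d$. Hence $\mathcal W$ is integrable by \eqref{poly}.

{\it The First Step: The Divergence of a Vector Field.}
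Let $q(x)=x^2+n^{-2}x^{2-d}$. In both types,
$$q(x)\frac{d}{dx}\log w_n(n^{2/d}x)=-(2\theta(n-1)+a+1)x+b_n,$$
where $b_n=b/n$ in type A and $b_n=(b-1)/n^2$ in type B. Put
$$v(x)=\frac{zq(x)}{1-zx},\qquad D=\sum_jv(x_j)\partial_j,\qquad \mathcal J=\varrho^{-1}\sum_j\partial_j\bigl(v(x_j)\varrho\bigr).$$
Division of $q$ by $1-zx$ gives
$$\frac{v(x_j)-v(x_k)}{x_j-x_k}=(1+\epsilon)(1+h_j)(1+h_k)-1,$$
and for $j=k$ the right side equals $v'(x_j)$. With $H_2=\sum h_j^2$, we get
\begin{align*}
\mathcal J={}&\theta\bigl[(1+\epsilon)(n+H)^2-n^2\bigr]+(1-\theta)\bigl[(1+\epsilon)(n+2H+H_2)-n\bigr]\\
&-(2\theta(n-1)+a+1)H+b_nz(n+H).
\end{align*}
The terms $2\theta nH$ cancel, and $\mathcal J=\theta P+\mathcal R$, where
$$\mathcal R=(1-a+2\theta n\epsilon)H+(1-\theta)\bigl[H_2+\epsilon(n+2H+H_2)\bigr]+b_nz(n+H).$$
By \eqref{hj}, we have $|\mathcal R|\le C(|H|+r)$.

{\it The Second Step: Derivatives along $D$.}
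We have
$$|v(x_j)\partial_jh_j|=\frac{t^2q(x_j)}{|1-zx_j|^3}\le|h_j|^2+\frac{t^2}{n^2}.$$
Thus $|DH|$ and $|D\overline H|$ are at most $1+|H|$. Next, $x_j^{d-1}v(x_j)=(x_j^d+n^{-2})h_j$, so $|Dp_d|\le d(1+p_d)$. Consequently
$$|D\mathcal W|\le C(1+|H|)\mathcal W,\qquad |D\overline P|\le C|H|(1+|H|).$$

{\it The Third Step: Integration by Parts.}
For $F=\mathcal W\overline P$ we have
$$\int(DF+\mathcal JF)\,d\bmu_n=0,$$
because there are no boundary terms. Indeed, $\varrho$ is absolutely continuous across the hyperplanes $x_j=x_k$. In type B, $v(x_j)\varrho=O(x_j^b)$ as $x_j\to0$. At infinity, insert a smooth cut-off $\chi(p_d/R)$. Its derivative along $D$ is bounded uniformly in $R\ge1$ and tends to zero pointwise. For fixed $n$ and $t$, the functions $F$, $DF$ and $\mathcal JF$ are $O(\mathcal W)$, so dominated convergence applies.

Let $\E$ denote expectation for the normalized measure $\mathcal W\bmu_n$. Since $|H|^2\le2(|P|+r^2)$ and $r\ge1$, the three steps give
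$$\theta\,\E|P|^2\le C\,\E\bigl[|P|(|H|+r)+|H|(1+|H|)\bigr]\le C\,\E\bigl[|P|^{3/2}+r|P|+r^2\bigr].$$
Young's inequality now yields $\E|P|^2\le Cr^2$.
\end{proof}

\begin{corollary}
For all $L\ge0$ and $t\ge1$, with $C$ independent of $t$, we have
\begin{gather}
\sup_{n\ge n_0}\int(1+p_d)^{-N}e^{L|H_\omega(i)|}\,d\bmu_n<\infty,\label{expmom}\\
\int\Bigl|1+\frac{H_\omega(it)^2}{(it)^d}\Bigr|^2(1+p_d)^{-N}d\bmu\le Ct^{-d}.\label{law}
\end{gather}
\end{corollary}

\begin{proof}
For a polynomial $E_\omega$ we have $p_1=\Im H(i)+\sum x_j^3/(1+x_j^2)$. By the Cauchy--Schwarz inequality and \eqref{hj}, the last sum is at most $\sqrt{p_2|H(i)|}$ in modulus. Hence, in both types and by continuity on all of $\Omega$,
\begin{equation}\label{proper}
1+S\le C(1+|H(i)|^2)(1+p_d).
\end{equation}
Lemma \ref{loop} with $t=1$ shows that half of the mass of $\mathcal W\bmu_n$ lies in a set $\{|H(i)|\le C\}$. On this set $\mathcal W\le C(1+S)^{-N}$, so \eqref{expmom} follows from \eqref{poly}.

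To obtain \eqref{law}, apply Lemma \ref{loop} and \eqref{expmom} with $L=0$, and pass to the vague limit.
\end{proof}

\subsection{Proof of the second claim of Theorem \ref{main}}\label{second}
Sum \eqref{law} over $t_k=k^2$. For $\bmu$-almost every $\omega$ we obtain
\begin{equation}\label{as}
H_\omega(it_k)^2/(it_k)^d\to-1.
\end{equation}
Fix such an $\omega$. In type B, \eqref{as} gives $G(it_k)\to0$. Since $0\le\tilde\gamma\le\Re G(it_k)$, we have $\omega\in\Omega^0$.

In type A,
$$G(z)=p_1+\tilde\gamma z+\sum_j\Bigl(\frac{x_j}{1-zx_j}-x_j\Bigr),$$
so $\Im G(z)\ge\tilde\gamma\,\Im z$ in the upper half-plane. Hence \eqref{as} gives $G(it_k)\to i$ and $\tilde\gamma=0$. As $t_{k+1}/t_k\to1$, the Schwarz--Pick lemma yields $G(it)\to i$ as $t\to\infty$. By Vitali's theorem, $G(tz)\to i$ for every $z$ in the upper half-plane.

Put $\rho_t=t^{-1}\sum_j\delta_{1/(tx_j)}$. Then
$$\Im G(tz)=\int\Im\frac1{u-z}\,d\rho_t(u).$$
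Convergence of positive harmonic functions implies vague convergence of their representing measures. Thus $\rho_t\to du/\pi$ vaguely, and $\int(1+u^2)^{-1}d\rho_t$ stays bounded. Finally,
$$p_1-\sum_{|x_j|>1/t}x_j=\Re G(it)+\int f\,d\rho_t,\qquad
f(u)=\begin{cases}-\dfrac{u}{1+u^2},&|u|<1,\\[2ex] \dfrac1{u(1+u^2)},&|u|\ge1.\end{cases}$$
The function $f$ is odd, bounded, continuous except at $\pm1$, and $O(|u|^{-3})$ at infinity. The right side therefore tends to $0$, and $\omega\in\Omega^0$. \qed

\smallskip
{\bf Remark.} If $\omega\in\Omega^0$ and $Y(\omega)$ is finite, then $H_\omega(it)$ is bounded in $t$. So \eqref{as} also shows that $Y(\omega)$ is infinite $\bmu$-almost everywhere.

\section{Identification of the limit and completion of the proof of Theorem \ref{main}}

\subsection{Removing a particle}
Fix $\tau>0$. In the variables $y_j=n^{2/d}/\la_j$, the measure $e^{-\tau p_d}\bmu_n$ is proportional to $\Delta(y)^{2\theta}\prod\varpi_n(y_j)dy_j$, where
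$$\varpi_n(y)=e^{-\tau y^{-d}}|y|^{a-1}\cdot\begin{cases}(1+y^2/n^2)^{-\theta(n-1)-(a+1)/2}e^{b\arctan(n/y)}&\text{(type A)},\\ (1+y/n^2)^{-2\theta(n-1)-a-b}&\text{(type B)}.\end{cases}$$
These weights converge to $\varpi(y)=e^{-\tau y^{-d}}\mathsf w(y)$ locally uniformly on $I\setminus\{0\}$. For $k\ge0$ set
$$\Q_{k,n}=\frac1{Z_n(n-k)!}\,\Delta(y)^{2\theta}\prod_{j=1}^{n-k}|y_j|^{2k\theta}\varpi_n(y_j)\,dy_j,$$
where $Z_n$ makes $\Q_{0,n}$ a probability measure. We view $\Q_{k,n}$ as a measure on $\Omega$ through $E_\omega(z)=\prod(1-z/y_j)$. For $y\in Y(\omega)$, let $\omega\setminus y$ correspond to $E_\omega(z)/(1-z/y)$. Directly from the definition,
\begin{multline}\label{campbell}
\int\sum_{y\in Y(\omega)}F(y,\omega\setminus y)\,d\Q_{k,n}(\omega)\\
=\iint F(y,\omega)\,|y|^{2k\theta}\varpi_n(y)|E_\omega(y)|^{2\theta}\,dy\,d\Q_{k+1,n}(\omega).
\end{multline}

\begin{proposition}\label{Qconv}
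There are constants $C_k\in(0,\infty)$ such that the measures $\Q_k=C_ke^{-\tau p_d}\bmu^{(a+2k\theta)}$ have the following properties.
\begin{enumerate}
\item Let $f$ be continuous $\Q_k$-almost everywhere, with $|f(\omega)|\le R\max_{|z|\le R}|E_\omega(z)|^R$ for some $R$. Then $f\in L_1(\Q_k)$ and $\int f\,d\Q_{k,n}\to\int f\,d\Q_k$.
\item Identity \eqref{campbell} holds for $\Q_k$, $\Q_{k+1}$, $\varpi$ and all Borel $F\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The weight $w_n$ does not change when $(n,a)$ is replaced by $(n-k,a+2k\theta)$. Hence
$$\Q_{k,n}=C_{k,n}e^{-\tau p_d}\tilde\mu_{k,n},$$
where $C_{k,n}>0$ and $\tilde\mu_{k,n}$ is the image of $\bmu_{n-k}^{(a+2k\theta)}$ under a dilation whose factor tends to $1$. By Proposition \ref{vague}, $\tilde\mu_{k,n}\to\bmu^{(a+2k\theta)}$ vaguely.

Given $R,\varepsilon>0$, there is $C$ such that for $|z|\le R$ and $x\in I$,
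$$\log|1-zx|\le-\frac{x\,\Re z}{1+x^2}+\frac{Cx^2}{1+x^2}+\varepsilon x^d.$$
For $|x|\le1$ this follows from $\log|1-zx|\le-x\Re z+|zx|^2/2$, and for $|x|\ge1$ it is clear. Summing over the particles and extending by continuity, we obtain
$$\max_{|z|\le R}|E_\omega(z)|\le\exp\bigl(C|H_\omega(i)|+\varepsilon p_d(\omega)\bigr).$$
Thus $|f|e^{-\tau p_d}$, and its dilations by factors close to $1$, are bounded by $C\exp(C|H(i)|-\tau p_d/2)$. By \eqref{proper}, this bound is $o\bigl((1+p_d)^{-N}e^{(C+1)|H(i)|}\bigr)$ as $S\to\infty$. So \eqref{expmom}, for the parameter $a+2k\theta$, makes the tails uniformly small, and
\begin{equation}\label{fconv}
\int fe^{-\tau p_d}\,d\tilde\mu_{k,n}\to\int fe^{-\tau p_d}\,d\bmu^{(a+2k\theta)}.
\end{equation}

It remains to show that $C_{k,n}$ has a positive finite limit. For $k=0$, take $f=1$ in \eqref{fconv}. Assume the claim for $k$, and let $F\ge0$ be continuous with compact support in $(I\setminus\{0\})\times\Omega$. By Hurwitz's theorem, the sum on the left of \eqref{campbell} is a continuous function of $\omega$, and its support is compact. So the left side converges. The right side divided by $C_{k+1,n}$ converges as well. Since $Y(\omega)\ne\varnothing$ almost everywhere, both limits are positive for a suitable $F$. Hence $C_{k+1,n}\to C_{k+1}\in(0,\infty)$.

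Passing to the limit in \eqref{campbell} now gives an equality of Radon measures, which is the second claim.
\end{proof}

\subsection{Proof of the third claim}
\subsubsection{The case $a>0$}
In type A, the substitution $\la=\cot(\phi/2)$, $\phi\in[-\pi,\pi)$, turns $M_n$ into the circular Jacobi ensemble
$$\const\prod_{j<k}|e^{i\phi_j}-e^{i\phi_k}|^{2\theta}\prod_j(1-e^{-i\phi_j})^{\delta}(1-e^{i\phi_j})^{\bar\delta}\,d\phi_j .$$
Li and Valk\'o \cite{LV} prove that $\{n\phi_j\}$ converges in law to $\mathrm{HP}_{2\theta,\delta}$ for all $\theta>0$ and $\Re\delta>-1/2$. As $n\phi_j=2n\arctan(y_j/n)$, the claim follows.

In type B, the substitution $u=1/(1+\la)$ gives the Jacobi ensemble $\Delta(u)^{2\theta}\prod u_j^{a-1}(1-u_j)^{b-1}du_j$, and $n^2u_j=y_j/(1+y_j/n^2)$. For $b>\theta$, Holcomb and Moreno Flores \cite{HM} prove that any fixed number of the smallest points $n^2u_j$ converge jointly in law to the smallest points of $\B^{(a)}$.

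To remove the restriction on $b$, note that by \eqref{interm} the intermediate sequence $\alpha$ has the law \eqref{Mn} with $b+\theta$ in place of $b$. Since $\la^{(n)}_j\le\alpha_j\le\la_j^{(n+1)}$, the limiting configurations for $b$ and $b+\theta$ have the same law. This gives all $b>0$.

\subsubsection{The case $a\le0$}
Remove the factors containing $\tau$ from the second claim of Proposition \ref{Qconv}. For each $j\ge0$ we get
\begin{multline*}
\int\sum_{y\in Y(\omega)}F(y,\omega\setminus y)\,d\bmu^{(a+2j\theta)}\\
=\const\iint F(y,\omega)|y|^{2j\theta}\mathsf w(y)|E_\omega(y)|^{2\theta}\,dy\,d\bmu^{(a+2(j+1)\theta)}.
\end{multline*}
In particular, almost everywhere no two particles have the same modulus. By the remark in Subsection \ref{second}, there is exactly one particle of smallest modulus. Restrict $F$ to the set $|y|<\min|Y(\omega)|$. The sum on the left then has a single term, and the identity expresses $\bmu^{(a+2j\theta)}$ through $\bmu^{(a+2(j+1)\theta)}$.

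Apply this for $j=0,\dots,k-1$, and use
$$\prod_{j=1}^k|y_j|^{2(j-1)\theta}\prod_{i<j}|1-y_i/y_j|^{2\theta}=\Delta(y)^{2\theta}.$$
For the last measure $\bmu^{(a+2k\theta)}$, we already know that $Y$ has the law $\B^{(a+2k\theta)}$ and that $E_\omega=E_Y$. We arrive at \eqref{Bdef}, and the third claim is proved.

\subsection{Proof of the fourth claim}
Since $\tilde\gamma=0$ almost everywhere, the measure in the fourth claim is proportional to the probability measure $\Q_0$.

\begin{proposition}\label{kernels}
Define
$$\K(y,y')=\begin{cases}
\int E_\omega(y)E_\omega(y')\,d\Q_1,&\theta=1,\\[1ex]
(y'-y)\int E_\omega(y)^2E_\omega(y')^2\,d\Q_1,&\theta=2,\\[1ex]
\frac12\sgn(y-y')\int\sgn\bigl(E_\omega(y)E_\omega(y')\bigr)\,d\Q_0,&\theta=\frac12.
\end{cases}$$
For $\theta=1$, the process $Y$ under $\Q_0$ is determinantal with kernel $\K$. For $\theta=2$ and $\theta=\frac12$, it is Pfaffian with kernel
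\begin{equation}\label{pfker}
\begin{pmatrix}\K&\partial_{y'}\K\\ \partial_y\K&\partial_y\partial_{y'}\K\end{pmatrix},
\end{equation}
where the derivatives are extended to the diagonal by continuity. The reference measure is $\varpi(y)dy$ for $\theta=1,2$ and $dy$ for $\theta=\frac12$.
\end{proposition}

\begin{proof}
{\it The First Step: Finite $n$.}
We check the same statement for $\Q_{k,n}$ and $\varpi_n$. For $\theta=1$ it is Heine's formula for the Christoffel--Darboux kernel. In the other two cases we use the classical Pfaffian formulae \cite{TW,Rains} and de Bruijn's identity $Z_n=\Pf\mathsf M$, with $\mathsf M$ as below. We also use
$$\Pf(\mathsf M+u\wedge u')=(1-u^T\mathsf M^{-1}u')\Pf\mathsf M,\qquad u\wedge u'=uu'^T-u'u^T.$$

For $\theta=2$, let $\psi(y)=(1,y,\dots,y^{2n-1})^T$ and $\mathsf M=\int(\psi\wedge\partial_y\psi)\,\varpi_n\,dy$. The classical kernel is \eqref{pfker} with $\K_n=-\psi(y)^T\mathsf M^{-1}\psi(y')$. Thus
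$$Z_n\K_n=\Pf\bigl(\mathsf M+\psi(y)\wedge\psi(y')\bigr)-\Pf\mathsf M.$$
By de Bruijn's identity and the confluent Vandermonde formula, this equals
$$\frac{y'-y}{(n-1)!}\int\Delta(y_1,\dots,y_{n-1})^4\prod_{j<n}(y-y_j)^2(y'-y_j)^2\varpi_n(y_j)\,dy_j,$$
as required.

For $\theta=\frac12$, take $n$ even. Let $\psi(y)=\varpi_n(y)(1,y,\dots,y^{n-1})^T$ and
$$\mathsf M=\iint\sgn(u'-u)\psi(u)\psi(u')^Tdu\,du',\qquad \Psi(y)=\int\sgn(y-u)\psi(u)\,du.$$
The classical kernel is \eqref{pfker} with $2\K_n=\sgn(y-y')-\Psi(y)^T\mathsf M^{-1}\Psi(y')$. For $y<y'$, changing the sign of $\psi$ on $(y,y')$ replaces $\mathsf M$ by $\mathsf M-\Psi(y)\wedge\Psi(y')$. Hence
$$\int(-1)^{\#(Y\cap(y,y'))}\,d\Q_{0,n}=1+\Psi(y)^T\mathsf M^{-1}\Psi(y'),$$
which gives the required expression for $\K_n$. The function $\sgn E_\omega$ jumps by $2\sgn E_\omega'(y)$ at a zero $y$. So \eqref{campbell} gives
\begin{equation}\label{derivs}
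\begin{aligned}
\partial_{y'}\K_n&=\varpi_n(y')\int E_\omega(y')\sgn E_\omega(y)\,d\Q_{1,n},\\
\partial_y\partial_{y'}\K_n&=2(y'-y)\varpi_n(y)\varpi_n(y')\int E_\omega(y)E_\omega(y')\,d\Q_{2,n}.
\end{aligned}
\end{equation}

{\it The Second Step: Passage to the Limit.}
Iterating the second claim of Proposition \ref{Qconv}, we see that the $k$-th correlation function of $\Q_0$ with respect to Lebesgue measure is
$$\Delta(y)^{2\theta}\prod_{i=1}^k\varpi(y_i)\int\prod_{i=1}^k|E_\omega(y_i)|^{2\theta}\,d\Q_k .$$
By the first claim, it is the pointwise limit of the $k$-th correlation functions of $\Q_{0,n}$.

The entries of the kernels converge too. For $\theta=1,2$, the first claim gives locally bounded pointwise convergence $\K_n\to\K$ on $\mathbb C^2$, hence convergence of derivatives. For $\theta=\frac12$, the second claim shows that $\Q_k\{E_\omega(y)=0\}=0$ for each $y$, so $\sgn E_\omega(y)$ is almost everywhere continuous in $\omega$. Thus $\K_n\to\K$, and the expressions \eqref{derivs} converge, pointwise and locally boundedly, to continuous functions. These limits are then the corresponding derivatives of $\K$. The determinantal and Pfaffian formulae therefore pass to the limit.
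\end{proof}

This finishes the proof of Theorem \ref{main}.

\section{Proofs of Theorem \ref{matrices} and Proposition \ref{singular}}

\subsection{Proof of Theorem \ref{matrices}}
The orbital integrals of the ten series are Dunkl--Bessel functions \cite[\S6]{dJ}. They are of type $A_{n-1}$ with multiplicity $\theta$, or of type $B_n$ with multiplicities $\theta$ on $\pm e_i\pm e_j$ and $b-\frac12$ on $\pm e_i$. Their Jack expansions \cite[\S2]{BR} have the form
$$\int_{\mathcal G_n}e^{\langle g\cdot z,\zeta\rangle}dg=\sum_{\ell(\kappa)\le n}\frac{A_\kappa}{c_\kappa(n)}P_\kappa(\rad_nz)P_\kappa(\rad_n\zeta),$$
where $A_\kappa>0$ does not depend on $n$.

Apply this formula at level $n+1$ with $\zeta\in V_n\subset V_{n+1}$. The left side then involves only the corner of $g\cdot z$, whose law is $\mathcal G_n$-invariant. It can therefore also be computed from the formula at level $n$. Comparing the coefficients of $P_\kappa(\rad_n\zeta)$, we find that the radial part of this corner has the moments \eqref{jack}. Its law has compact support, so it equals $\Lambda^{n+1}_n(\rad_{n+1}z,\cdot)$.

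An invariant measure on $V_n$ is determined by its radial part, and every radial part occurs. Hence taking radial parts of corners is an affine bijection from invariant measures on $\varprojlim V_n$, with Radon projections for large $n$, onto central measures. It preserves mixtures. It sends ergodic probability measures, which are the extreme invariant ones, to the $\eta_\omega$. The preimage of $M^{(a)}$ is $\mu^{(a)}$, and Theorem \ref{matrices} follows from Theorem \ref{main}. \qed

\subsection{Proof of Proposition \ref{singular}}
As in \cite{BO,Buf}, singularity comes from independence. Let $U_n,T_n,U'_n$ be the variables from the proof of Lemma \ref{up}. Given $\la^{(n_0)}$, they are independent for different $n$.

In type A, $U_n$ and $T_n$ are functions of the path, and
$$\E U_n=1+\frac{1-a}{\theta n}+O(n^{-2}),\qquad \E T_n=\frac b{2\theta n}+O(n^{-2}).$$
In type B we fix $b$ and use
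$$X_n=\frac{\prod_j(1+\la_j^{(n+1)})}{\prod_j(1+\la_j^{(n)})}=(1+U_n)(1+U'_n),\qquad \E X_n=4+\frac{2\theta+4-4a}{\theta n}+O(n^{-2}).$$
All variances are $O(1/n)$, and $\sum1/(n\log^2n)<\infty$. By Kolmogorov's strong law, in type A the averages
$$\frac1{\log m}\sum_{n=n_0}^m(U_n-1),\qquad\frac1{\log m}\sum_{n=n_0}^mT_n$$
converge almost everywhere to $(1-a)/\theta$ and $b/(2\theta)$. In type B, the same average of $X_n-4$ recovers $a$. So the central measures with distinct parameters are mutually singular.

If a set $\mathcal A$ of paths carries one of these measures and is null for another, then $\{\omega:\eta_\omega(\mathcal A)=1\}$ separates their decomposing measures. Both decomposing measures are carried by $\Omega^0$, where $\omega\mapsto Y(\omega)$ is injective. The proposition follows. \qed

\begin{thebibliography}{99}

\bibitem{Ass} T. Assiotis, Random entire functions from random polynomials with real zeros, arXiv:2202.03362.

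\bibitem{AN1} T. Assiotis, J. Najnudel, The boundary of the orbital beta process, arXiv:1905.08684.

\bibitem{AN2} T. Assiotis, J. Najnudel, Moments of C$\beta$E field partition function, $\mathsf{Sine}_\beta$ correlations and stochastic zeta, arXiv:2602.08739.

\bibitem{BO} A. Borodin, G. Olshanski, Infinite random matrices and ergodic measures, Comm. Math. Phys. 223 (2001), 87--123.

\bibitem{BMP} P. Bourgade, K. Mody, M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, Comm. Math. Phys. 390 (2022), 1017--1079.

\bibitem{BSZ} P. Bourgade, M. Sodin, O. Zeitouni, The Paley--Wiener excess and a local law for the $\mathrm{Sine}_\beta$ process, arXiv:2611.12602.

\bibitem{BR} D. Brennecken, M. R\"osler, Limits of Bessel functions for root systems as the rank tends to infinity, arXiv:2401.02515.

\bibitem{Buf} A. I. Bufetov, Infinite determinantal measures and the ergodic decomposition of infinite Pickrell measures I, II, III, arXiv:1312.3161, 1610.04639, 1610.04646.

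\bibitem{Buf2} A. I. Bufetov, Finiteness of ergodic unitarily invariant measures on spaces of infinite matrices, arXiv:1108.2737.

\bibitem{Buf3} A. I. Bufetov, A Palm hierarchy for determinantal point processes with the Bessel kernel, Proc. Steklov Inst. Math. 297 (2017), 90--97.

\bibitem{For} P. J. Forrester, Log-Gases and Random Matrices, Princeton University Press, 2010.

\bibitem{HM} D. Holcomb, G. R. Moreno Flores, Edge scaling of the $\beta$-Jacobi ensemble, arXiv:1203.4170.

\bibitem{dJ} M. de Jeu, Paley--Wiener theorems for the Dunkl transform, Trans. Amer. Math. Soc. 358 (2006), 4225--4250.

\bibitem{KS} Y. Kawamoto, G. Shibukawa, The intertwining property for $\beta$-Laguerre processes and integral operators for Jack polynomials, arXiv:2505.23139.

\bibitem{LV} Y. Li, B. Valk\'o, Operator level limit of the circular Jacobi $\beta$-ensemble, arXiv:2108.11039.

\bibitem{Ner1} Yu. A. Neretin, Hua-type integrals over unitary groups and over projective limits of unitary groups, Duke Math. J. 114 (2002), 239--266.

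\bibitem{Ner2} Yu. A. Neretin, Rayleigh triangles and non-matrix interpolation of matrix beta integrals, Sb. Math. 194 (2003), 515--540.

\bibitem{OO} A. Okounkov, G. Olshanski, Shifted Jack polynomials, binomial formula, and applications, Math. Res. Lett. 4 (1997), 69--78.

\bibitem{OV} G. Olshanski, A. Vershik, Ergodic unitarily invariant measures on the space of infinite Hermitian matrices, Amer. Math. Soc. Transl. Ser. 2, 175 (1996), 137--175.

\bibitem{P1} D. Pickrell, Measures on infinite dimensional Grassmann manifolds, J. Funct. Anal. 70 (1987), 323--356.

\bibitem{P2} D. Pickrell, Mackey analysis of infinite classical motion groups, Pacific J. Math. 150 (1991), 139--166.

\bibitem{Qiu} Y. Qiu, Infinite random matrices and ergodic decomposition of finite or infinite Hua--Pickrell measures, arXiv:1410.1167.

\bibitem{Rains} E. M. Rains, Correlation functions for symmetrized increasing subsequences, arXiv:math/0006097.

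\bibitem{RR} J. A. Ram\'{\i}rez, B. Rider, Diffusion at the random matrix hard edge, Comm. Math. Phys. 288 (2009), 887--906.

\bibitem{TW} C. A. Tracy, H. Widom, Correlation functions, cluster functions, and spacing distributions for random matrices, J. Stat. Phys. 92 (1998), 809--835.

\bibitem{VV} B. Valk\'o, B. Vir\'ag, The many faces of the stochastic zeta function, arXiv:2009.04670.

\end{thebibliography}
\end{document}
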